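\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{qn}{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title{The Homotopy Type of the Group of Piecewise-Smooth Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dividing the piecewise-smooth loops in a manifold by thin homotopy, or by equality of holonomy, makes them into a group.
We prove that this group, as a smooth space, has the weak homotopy type of the loop space.
Thus a manifold is a classifying space for its own group of loops.
For equality of holonomy we prove the same for the quotient topology, both for smooth loops and for loops of finite energy.

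We also compute the smooth homotopy groups of the corresponding groups of \(k\)-dimensional loops.
For \(k \ge 2\) they are, in degrees two and above, the homology groups of the universal cover.
\end{abstract}

\section{Introduction}
\label{sec:intro}

One uses piecewise-smooth loops in order to have both pasting and parallel transport.
Stacey \cite{st} showed that, when their derivatives are bounded, they form a smooth manifold.
He also showed that a loop with a break cannot be continuously reparametrised in that manifold.
The usual homotopies which make pasting associative and invertible are therefore not available there.

There is an older way of dealing with reparametrisation, which is to divide by it.
If one also cancels retraced arcs then pasting becomes an honest group operation.
This \emph{group of loops} goes back at least to Kobayashi \cite{ko} and Chen \cite{ch}.
Its smooth representations are the bundles with connection on the manifold \cite{ba,cp,sw}; see \cite{me} for a survey and \cite{ga,ma} for further uses.
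Our subject is whether this drastic quotient is still a model for the loop space.

Let \(M\) be a connected manifold with base point \(x_0\).
A \emph{path} is a smooth map \(\R \to M\) which is constant on each side of \([0,1]\).
Any piecewise-smooth path with bounded derivatives can be reparametrised into this form.
Two paths are \emph{thinly homotopic} if they are joined by a smooth homotopy, fixing the ends, whose derivative has rank at most one.
They are \emph{holonomy equivalent} if they have the same ends and the same parallel transport for every matrix-valued one-form on \(M\).
The first relation implies the second \cite{cp}.
The second is the tree-like equivalence of Hambly and Lyons \cite{hl}; see also \cite{tl}.

Write \(PM\) for the space of paths and \(\Omega M\) for the loops at \(x_0\).
Their quotients by either relation are a groupoid \(\Pa M\) and a group \(\G M\).
A map into one of these is \emph{smooth} if it is locally represented by smooth families of paths.

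\begin{thm}
\label{th:lift}
Let \(S\) be a manifold, \(A \subseteq S\) a closed set, and \(g \colon S \to \Pa M\) a smooth map.
Any smooth lift of \(g\) to \(PM\) defined near \(A\) agrees near \(A\) with a smooth lift defined on all of \(S\).
\end{thm}

The classes of paths starting at \(x_0\) form a principal \(\G M\)-bundle over \(M\).
This bundle is universal in the sense of homotopy theory.

\begin{cor}
\label{cor:univ}
The map \(\Omega M \to \G M\) induces isomorphisms on all smooth homotopy groups.
The space of classes of paths starting at \(x_0\) is weakly contractible.
\end{cor}

One can also give the group a quotient topology.
This is a harder setting, since a continuous family of classes need not come with local representatives.
Such topologies are known to be badly behaved \cite{ct}.
Their weak homotopy type is nevertheless the right one.

\begin{thm}
\label{th:top}
Let \(X\) be one of the following spaces of loops at \(x_0\).
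\begin{enumerate}
\item The space \(\Omega M\) with the \(C^\infty\)-topology.
\item The Hilbert manifold of loops of finite energy.
\item The loops of finite energy, with the finest topology that agrees with uniform convergence on each set of bounded energy.
\end{enumerate}
Let \(G\) be the quotient of \(X\) by holonomy equivalence, with the quotient topology.
Then \(X \to G\) is a weak homotopy equivalence, so that \(\pi_j G \cong \pi_{j+1} M\).

In the first case \(G\) is also the quotient of Stacey's manifold of based piecewise-smooth loops.
In the third it is a Hausdorff topological group.
\end{thm}

Our proof needs a local bound on length, and so it does not cover the other topology studied in \cite{st}.

\begin{qn}
Does theorem~\ref{th:top} hold for piecewise-smooth loops with the uniform topology?
\end{qn}

\medskip

There are similar groups in every dimension \cite{cp2,ka}.
A \emph{\(k\)-loop} is a smooth map \(\R^k \to M\) equal to \(x_0\) outside \([0,1]^k\).
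Dividing the \(k\)-loops by smooth based homotopies of rank at most \(k\) gives a group \(\G_k M\), which is abelian for \(k \ge 2\).
Here the quotient does lose information, and we can say exactly what remains.

\begin{thm}
\label{th:higher}
Let \(k \ge 2\) and let \(\tilde M\) be the universal cover of \(M\).
The smooth homotopy groups of \(\G_k M\) are
\[
\pi_j \G_k M \cong
\begin{cases}
\pi_k M & j = 0, \\
\operatorname{im}\big(\pi_{k+1} \tilde M \to H_{k+1}(\tilde M;\Z)\big) & j = 1, \\
H_{k+j}(\tilde M;\Z) & j \ge 2,
\end{cases}
\]
where the map in the second line is the Hurewicz homomorphism.
\end{thm}

\medskip

The closest earlier result is Milnor's \cite{mi}.
For a countable simplicial complex he formed a group from finite strings of points, consecutive ones lying in a common simplex, and proved that its bundle of paths is contractible.
That group depends on a triangulation and is filtered by finite dimensional complexes.
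Milnor's theorem leads one to expect corollary~\ref{cor:univ}, but we know of no earlier proof for smooth or rectifiable loops.
The abelian counterparts are the theorem of Dold and Thom \cite{dt} on zero-cycles and that of Almgren \cite{al} on integral cycles.
Theorem~\ref{th:top} is a non-abelian form of Almgren's theorem for one-cycles, and theorem~\ref{th:higher} is a form of it for thin homotopy classes.

We borrow several methods.
Projecting away from a dual skeleton is due to Federer and Fleming \cite{ff}.
Section~\ref{sec:nbd} is an argument by acyclic carriers.
The infinite triangulation in section~\ref{sec:top} comes from the Vietoris theorem for homotopy groups \cite{sm,la}.
In section~\ref{sec:higher} we compress spheres into a skeleton as in Whitehead's exact sequence \cite{wh}.
Attaching discs in order to obtain a thin homotopy from the Hurewicz theorem is done for piecewise linear surfaces in \cite{bl}.

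\medskip

Section~\ref{sec:over} describes the idea and section~\ref{sec:prelim} collects what we need about smooth spaces.
Section~\ref{sec:nbd} contains the geometry common to all three theorems.
These are proved in sections~\ref{sec:smooth}, \ref{sec:top}, and~\ref{sec:higher} respectively.

Manifolds without further description are finite dimensional, Hausdorff, and second countable.
We put \(I = [0,1]\), and take smooth homotopies to be stationary near their ends.
We write \(\gamma\beta\) for \(\gamma\) followed by \(\beta\), \(\bar\gamma\) for the reverse of \(\gamma\), and \(e\) for a constant path.

\section{An Overview}
\label{sec:over}

The space of paths from \(x_0\) is contracted by shrinking each path along itself.
This does not pass to the quotient.
A path which goes out along an arc and comes straight back is trivial, but the first half of it is not.

One might try to remove all such retracings first.
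That operation is discontinuous.
A long narrow hairpin has nothing to remove, whereas in the limit, when its two sides meet, all of it is removed.
In a smooth family of trivial loops the pattern of cancellation can change in this way infinitely often.

We therefore never look at the pattern of cancellation.
A loop has arbitrarily small neighbourhoods which deform onto graphs.
Deforming the manifold respects equivalence, and a loop in a graph is trivial exactly when it is null-homotopic there.
So the trivial loops in such a neighbourhood form a contractible space.
For a family of loops with finitely many parameters we choose these neighbourhoods to be nested, and then join the contractions one simplex at a time.
This shows that the space of all trivial loops is weakly contractible, from which theorem~\ref{th:lift} follows quickly.

For the quotient topology we perform this construction infinitely often on ever smaller simplices.
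Convergence holds because, on classes, only finitely many formul\ae\ are ever used.
For \(k\)-loops the graphs become \(k\)-dimensional complexes, and we compare the group with a group of singular cycles.

\section{Smooth Spaces}
\label{sec:prelim}

A \emph{smooth space} will mean a diffeological space \cite{iz}: a set with a declared class of smooth families, called \emph{plots}.
Plots of a subset are plots of the whole space which land in the subset.
Plots of a quotient are the maps which lift locally.
A plot of \(PM\) is a smooth map \(U \times \R \to M\) which is a path for each point of \(U\).

Smooth homotopy groups are defined using smooth maps and homotopies; the usual definitions agree \cite{cw}.
A non-empty smooth space is \emph{weakly contractible} if they all vanish, or equivalently if every smooth map from a sphere is smoothly null-homotopic.
If \(q\) is a smooth surjective homomorphism of smooth groups along which plots lift locally, then the smooth homotopy groups of its kernel, source, and target form a long exact sequence \cite[ch.~8]{iz}.

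\begin{lemma}
\label{lem:extend}
Let \(K\) be weakly contractible.
Let \(\sigma\) be a simplex of a smooth triangulation of a manifold, or the product of such a simplex with \(I\).
A smooth map \(f\) to \(K\) defined near \(\partial\sigma\) is null-homotopic on a smaller neighbourhood, and agrees near \(\partial\sigma\) with a smooth map defined near \(\sigma\).
\end{lemma}

\begin{proof}
A small regular neighbourhood \(W\) of \(\partial\sigma\) is homotopy equivalent to a sphere, and smoothly so by Whitney approximation.
Hence there is a null-homotopy \(f^t\) of \(f\) on \(W\).
Let \(\chi\) be \(0\) near \(\partial\sigma\) and \(1\) outside a compact subset of \(W\).
Then \(s \mapsto f^{\chi(s)}(s)\) extends by a constant.
\end{proof}

We shall use the \emph{standard homotopies}
\[
\gamma e \simeq \gamma \simeq e \gamma, \qquad
(\alpha\beta)\gamma \simeq \alpha(\beta\gamma), \qquad
\gamma\bar\gamma \simeq e \simeq \bar\gamma\gamma.
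\]
For paths in \(PM\) these can be chosen to be thin and to be smooth in their arguments.
For loops of finite energy their piecewise linear versions are continuous in both topologies of theorem~\ref{th:top}.
In either case they do not change the class of a path.
They increase energy by at most a bounded factor, because the changes of parameter have bounded speed and boundedly many turning points.

Both of our equivalence relations are preserved by pasting and by smooth maps of manifolds.
A smooth homotopy equivalence which preserves base points therefore induces homotopy equivalences between all the spaces of based loops and their quotients considered below.
Replacing \(M\) by a tubular neighbourhood, we may assume when studying these spaces that \emph{\(M\) is open in \(\R^n\) and \(x_0 = 0\)}.

Finally we compare with \cite{st}.
It is proved there that a bounded family of piecewise-smooth loops with bounded derivatives has its breaks in a fixed finite set.
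So this holds locally for any plot of that manifold.
Precompose with a smooth homeomorphism of \(I\) which fixes these points and the ends and is flat at all of them.
The result is a plot of \(\Omega M\), and its classes do not depend on the choice.
Thus Stacey's manifold and \(\Omega M\) have the same quotient as smooth spaces.
The topology of each is the final one for its smooth curves \cite[4.11]{km}, so the quotient topologies agree as well.

\section{Neighbourhoods}
\label{sec:nbd}

Fix \(k \ge 1\).
A \emph{grid complex} is a finite subcomplex, containing \(0\), of the cubical subdivision of \(\R^n\) with vertices \(\delta\Z^n\), for some \(\delta > 0\).
Distances in this section are measured in the supremum norm.

\begin{lemma}
\label{lem:smoothing}
Let \(Y\) be a grid complex.
A continuous based map from a manifold to \(Y\) is homotopic in \(Y\) to a smooth one.
If \(\dim Y \le k\), then \(k\)-loops in \(Y\) which are homotopic in \(Y\) are joined by a smooth homotopy of rank at most \(k\).
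\end{lemma}

\begin{proof}
Choose a smooth non-decreasing function on \(\R\) which commutes with translation by \(\delta\) and vanishes on \([-\delta/4,\delta/4]\).
Applying it to each coordinate gives a map \(\kappa\) which sends the \(\delta/4\)-neighbourhood of each closed face into that face.
If \(f'\) is a smooth map within \(\delta/4\) of \(f\), then \(\kappa f'\) is smooth and the segment from \(f\) to \(\kappa f'\) lies in \(Y\).
Apply this to maps and to homotopies.
A smooth map into \(Y\) has rank at most \(\dim Y\).
\end{proof}

\begin{defn}
A \emph{\(k\)-neighbourhood} is an open set \(N \subseteq M\) containing a grid complex \(Y\) of dimension at most \(k\) whose inclusion is a homotopy equivalence.
\end{defn}

By lemma~\ref{lem:smoothing} and Whitney approximation, there is then a smooth homotopy \(\rho_t = \rho^N_t \colon N \to N\) which fixes \(0\), starts at the identity, and has \(\rho_1(N) \subseteq Y\).
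We fix one for each \(N\).

We shall often need to \emph{cut off} \(\rho\).
Given a compact subset of \(N\), choose \(\chi \colon N \to I\) of compact support and equal to \(1\) on that subset.
Then \(x \mapsto \rho_{t\chi(x)}(x)\) extends by the identity to a homotopy \(\tilde\rho_t\) of \(M\).
In particular, if two loops or \(k\)-loops in \(N\) are equivalent in \(M\), then so are their images under \(\rho_t\).

Call a subset of \(M\) \emph{\(k\)-small} if it is the union of \(\{0\}\) and finitely many Lipschitz images of \(I^k\).

\begin{lemma}
\label{lem:exist}
If \(R\) is \(k\)-small and \(O \supseteq R\) is open, then there is a \(k\)-neighbourhood \(N\) with \(R \subseteq N \subseteq O\).
\end{lemma}

\begin{proof}
Choose \(\delta\) so that the \(2\delta\)-neighbourhood of \(R\) lies in \(O\).
Let \(Q\) be the union of the closed cubes of the grid which meet \(R\), and let \(Y\) be its \(k\)-skeleton.
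For \(v \in (-\delta/4,\delta/4)^n\), let \(\Sigma\) be the set of \(y\) such that \(y_i \in v_i + \delta(\Z + \frac12)\) for at least \(k+1\) indices \(i\).
The projection of \(R\) to any \(k+1\) coordinates has measure zero, so we can choose \(v\) with \(\Sigma \cap R = \emptyset\).
Let \(N\) be the open \(\delta/8\)-neighbourhood of \(Q\), with \(\Sigma\) removed.

In each coordinate collapse the \(\delta/8\)-neighbourhoods of the multiples of \(\delta\), and stretch the rest while fixing \(v_i + \delta(\Z + \frac12)\).
This deforms \(N\) into \(Q \setminus \Sigma\) and keeps the latter in itself.
Next project radially in the faces of dimension \(n, n-1, \dotsc, k+1\) in turn, from their centres displaced by the relevant coordinates of \(v\).
These points lie in \(\Sigma\), and the projections preserve its complement.
They deformation retract \(Q \setminus \Sigma\) onto \(Y\).
\end{proof}

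The next lemma arranges the nesting.
It will matter in section~\ref{sec:top} that the list is chosen before the map.

\begin{lemma}
\label{lem:nested}
Let \(T\) be a compact metric space and \(j \ge 0\).
Let \(R(t)\), for \(t \in T\), be \(k\)-small sets such that \(\{t : R(t) \subseteq O\}\) is open for every open \(O\).
There is a finite list of pairs \((A,N)\), with \(A \subseteq T\) closed and \(N\) a \(k\)-neighbourhood containing \(R(t)\) for all \(t \in A\), which has the following property.

For every continuous \(f \colon S^j \to T\) and every sufficiently fine triangulation of \(S^j\), one can assign a pair \((A_\sigma,N_\sigma)\) from the list to each simplex \(\sigma\) so that \(f(\sigma) \subseteq A_\sigma\), and \(N_\tau \subseteq N_\sigma\) whenever \(\tau\) is a face of \(\sigma\).
\end{lemma}

\begin{proof}
We construct pairs of levels \(j, j-1, \dotsc, 0\) in turn.
Suppose that the higher levels have been chosen, and let \(t \in T\).
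By lemma~\ref{lem:exist} there is a \(k\)-neighbourhood \(N \supseteq R(t)\) lying in \(N'\) for every higher pair \((A',N')\) with \(t \in A'\).
Choose a closed ball \(A\) about \(t\) on which \(R \subseteq N\), and which misses every higher \(A'\) not containing \(t\).
Keep finitely many of these pairs, so that the interiors of the balls cover \(T\).

By construction, if \(A\) meets a set \(A'\) of higher level then \(N \subseteq N'\).
In a fine triangulation each simplex is mapped into a ball of every level.
Assign to each \(i\)-simplex such a pair of level \(i\).
\end{proof}

\begin{proposition}
\label{prop:carrier}
Suppose that a pointed smooth space \(K_N\) is given for each open \(N \subseteq M\) containing \(0\), with smooth pointed inclusions \(K_{N'} \subseteq K_N\) for \(N' \subseteq N\).
Assume the following.
\begin{enumerate}
\item For each plot \(f\) of \(K_M\) there are, locally, finitely many smooth families of cubes \(I^k \to M\) such that, for every \(N\), the map \(f\) is a plot of \(K_N\) wherever all these cubes lie in \(N\).
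\item If \(N\) is a \(k\)-neighbourhood then \(K_N\) is weakly contractible.
\end{enumerate}
Then \(K_M\) is weakly contractible.
\end{proposition}

\begin{proof}
Let \(f \colon S^j \to K_M\) be smooth.
Cover \(S^j\) by finitely many closed sets \(V_a\), near each of which there are cubes as in the first condition.
Let \(R(s)\) be the union of \(\{0\}\) and the cubes at \(s\) belonging to all \(V_a\) which contain \(s\).
Lemma~\ref{lem:nested} applies to \(T = S^j\) and the identity map.
We obtain a smooth triangulation and nested \(k\)-neighbourhoods \(N_\sigma\) such that \(f\) is a plot of \(K_{N_\sigma}\) near \(\sigma\).

We build a homotopy from \(f\) to the base point by induction over the skeleta, requiring it to be a plot of \(K_{N_\sigma}\) near \(\sigma \times I\).
When we reach \(\sigma\) it is already prescribed near \(\partial(\sigma \times I)\).
There it is a plot of \(K_{N_\sigma}\), since \(N_\tau \subseteq N_\sigma\) for each face \(\tau\).
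Lemma~\ref{lem:extend} extends it.
The extensions over different simplices of the same dimension agree near the lower skeleton, so they fit together on a small enough neighbourhood.
\end{proof}

\section{Smooth Families of Loops}
\label{sec:smooth}

In this section \(k = 1\).
Call a loop \emph{trivial} if it is equivalent in \(M\) to \(e\).
Loops of finite energy are allowed in the first subsection when the relation is holonomy equivalence.

\subsection{Loops Near a Graph}

Let \(N\) be a \(1\)-neighbourhood with graph \(Y\).

\begin{lemma}
\label{lem:graph}
A trivial loop in \(N\) is null-homotopic in \(N\).
A loop in \(Y\) which is null-homotopic in \(Y\) is trivial.
\end{lemma}

\begin{proof}
We may take \(N\) to be connected.
Its fundamental group is free of finite rank and so embeds in \(SU(2)\).
The associated flat bundle is trivial as a smooth bundle, since \(SU(2)\) is connected and \(N\) is homotopy equivalent to a graph.
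Its connection is therefore a matrix-valued one-form on \(N\).
Cutting this off away from a given loop gives a one-form on \(M\), whose holonomy around that loop is the identity only if the loop is null-homotopic in \(N\).

For smooth loops the second statement is lemma~\ref{lem:smoothing}.
For a loop of finite energy, lift it to a loop \(\tilde\gamma\) in the tree covering \(Y\).
Given a one-form, parallel transport from the root defines a locally Lipschitz matrix function \(u\) on this tree.
Then \(u \circ \tilde\gamma\) solves the transport equation along the loop, and it returns to the identity.
\end{proof}

Let \(\pi \colon \tilde N \to N\) be the universal cover of the component of \(0\).
It is a contractible manifold, so it has a smooth contraction \(h_t\) fixing its base point.
A null-homotopic loop \(\gamma\) in \(N\) lifts to a loop \(\tilde\gamma\).
Define \(c^N_t(\gamma)\) by running through
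\begin{equation}
\label{eq:contract}
\rho_t \circ \gamma
\qquad \text{and then} \qquad
\rho_1 \circ \pi \circ h_t \circ \tilde\gamma.
\end{equation}
This contracts the space of null-homotopic loops in \(N\) to \(e\), and fixes \(e\).
It is smooth on \(\Omega N\), and continuous for each topology in theorem~\ref{th:top}.
By lemma~\ref{lem:graph} every loop in its second half is trivial.

\begin{proposition}
\label{prop:trivial}
The space \(K \subseteq \Omega M\) of trivial loops is weakly contractible.
\end{proposition}

\begin{proof}
Let \(K_N\) be the subspace of trivial loops lying in \(N\).
The first condition of proposition~\ref{prop:carrier} holds, with the loops themselves as the cubes.
If \(N\) is a \(1\)-neighbourhood then \(c^N\) is defined on \(K_N\) by lemma~\ref{lem:graph}.
Both halves of \eqref{eq:contract} keep trivial loops trivial, the first by cutting off \(\rho\).
So \(K_N\) is contractible.
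\end{proof}

By section~\ref{sec:prelim}, this proposition holds for every manifold \(M\).

\subsection{Lifting}

\begin{proof}[Proof of theorem~\ref{th:lift}]
Triangulate \(S\) so finely that \(g\) has a lift near each simplex, and that the given lift is defined near each simplex which meets \(A\).
Starting from those simplices, we extend the lift over the others in order of dimension.

Let \(\gamma\) be the lift already defined near \(\partial\sigma\), and let \(\beta\) be any lift near \(\sigma\).
As \(\sigma\) has a contractible neighbourhood, there is a smooth family of paths \(\lambda_s\), for \(s\) near \(\sigma\), from \(x_0\) to the initial point of \(g(s)\).
Then \(\zeta = \lambda\gamma\bar\beta\bar\lambda\) is a smooth map to \(K\) defined near \(\partial\sigma\).
By proposition~\ref{prop:trivial} and lemma~\ref{lem:extend} it is homotopic in \(K\) to \(e\) on a neighbourhood \(W\) of \(\partial\sigma\).
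Together with the standard homotopies this gives
\[
\gamma \simeq \bar\lambda\,\zeta\,\lambda\,\beta \simeq \bar\lambda\,e\,\lambda\,\beta \simeq \beta.
\]
Every stage \(\gamma^t\) of this homotopy is a lift of \(g\) over \(W\).
With \(\chi\) as in lemma~\ref{lem:extend}, the family \(\gamma^{\chi(s)}_s\) agrees with \(\gamma\) near \(\partial\sigma\) and extends by \(\beta\) over \(\sigma\).
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:univ}]
A lift has the same end points as the class that it represents.
So theorem~\ref{th:lift} applies to loops at \(x_0\) and to paths from \(x_0\).
Lifting based spheres gives surjectivity on homotopy groups, and lifting based homotopies with prescribed ends gives injectivity.
The space of paths from \(x_0\) is smoothly contractible, so its quotient is weakly contractible.
\end{proof}

\section{The Quotient Topology}
\label{sec:top}

Let \(p \colon X \to G\) be as in theorem~\ref{th:top}.
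Fix a complete Riemannian metric on \(M\).
Let \(\Lambda_E\) be the set of all loops at \(0\) of energy at most \(E\), with the uniform topology.
It is compact, and every compact subset of \(X\) lies in some \(\Lambda_E\).

Parallel transport is continuous on \(X\) and on each \(\Lambda_E\), and countably many one-forms suffice to test holonomy equivalence.
These give a metric \(d\) on the classes of loops of finite energy.
It is continuous on \(G\), which is therefore Hausdorff, and it induces the quotient topology on the compact set \(p(\Lambda_E)\).

In the third case of the theorem \(G\) is the direct limit of the sequence of compact Hausdorff spaces \(p(\Lambda_E)\), \(E \in \mathbb{N}\).
Such limits commute with finite products, so \(G\) is a topological group.

\subsection{Sequences}

\begin{lemma}
\label{lem:seq}
A convergent sequence in \(G\) has a subsequence which lifts to a convergent sequence in \(X\).
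If \(g \colon D^j \to G\) is continuous, then there is an \(E\) such that every \(g(s)\) has a representative in \(X \cap \Lambda_E\).
\end{lemma}

\begin{proof}
Let \(g_m \to g\).
We may assume that no \(g_m\) equals \(g\).
Then \(\{g_m\}\) is not closed, so neither is its preimage.
As \(X\) is a sequential space, some sequence in the preimage converges to a loop outside it.
Since \(G\) is Hausdorff, that loop represents \(g\) and the indices of the sequence tend to infinity.

If the second statement failed, there would be a convergent sequence \(s_m\) along which the infimum of the energies of representatives of \(g(s_m)\) tends to infinity.
This contradicts the first.
\end{proof}

An \emph{operation} is a map \(w \colon G^m \times I^l \to G\) given by a formula built from products, inverses, the identity element, and maps \(g \mapsto \phi_t \circ g\).
Here \(\phi\) is a smooth homotopy of \(M\) fixing \(0\), and \(t\) is one of the last \(l\) variables.
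Call \(w\) \emph{idempotent} if \(w(g,\dotsc,g;t) = g\) for all \(g\) and \(t\).

The same formula can be applied to loops.
It then preserves convergence of sequences in \(X\), and maps \(\Lambda_E^m \times I^l\) continuously into some \(\Lambda_{E'}\).
Hence an operation is uniformly continuous for \(d\) on \(p(\Lambda_E)^m \times I^l\).

\subsection{Filling Spheres}

\begin{lemma}
\label{lem:fill}
Given \(i \ge 0\) and \(E\), there are \(E'\), \(\epsilon > 0\), and a finite set of idempotent operations with the following property.
Let \(f \colon S^i \to X\) be continuous, with values in \(\Lambda_E\), and suppose that \(pf(S^i)\) has diameter less than \(\epsilon\).
Then \(f\) extends to a continuous map \(D^{i+1} \to X\) with values in \(\Lambda_{E'}\), each value of which has class
\[
w\big(pf(s),pf(s');t\big)
\]
for some \(w\) in the finite set, some \(s,s' \in S^i\), and some \(t\).
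\end{lemma}

\begin{proof}
Choose \(s' \in S^i\) and put \(\beta = f(s')\) and \(u = f\bar\beta\).
The values of \(u\) lie in \(T = \Lambda_{E_1}\), with \(E_1\) depending only on \(E\).
Apply lemma~\ref{lem:nested} to \(T\), taking \(R(\gamma)\) to be the image of \(\gamma\).

For a pair \((A,N)\) in the list, let \(A^0\) consist of the loops in \(A\) which are null-homotopic in \(N\).
Both \(A^0\) and \(A \setminus A^0\) are compact.
The latter contains no trivial loop by lemma~\ref{lem:graph}, so its classes are at positive distance from the identity.
As the list is finite, we can choose \(\epsilon\) so that no value of \(u\) lies in any \(A \setminus A^0\).

Triangulate \(S^i\) and label it as in lemma~\ref{lem:nested}, for the map \(u\).
We construct a homotopy from \(u\) to \(e\) by induction over the simplices.
On \(\partial(\sigma \times I)\) it takes values in the null-homotopic loops of \(N_\sigma\).
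Regard \(\sigma \times I\) as the cone on its boundary, and extend by applying \(c^{N_\sigma}\) along the rays of the cone.

Every value of this homotopy is either \(e\) or of the form
\begin{equation}
\label{eq:chain}
c^{N_l}_{t_l} \dotsm c^{N_0}_{t_0}\big(u(s)\big), \qquad l \le i,
\end{equation}
where \(N_0 \subseteq \dotsb \subseteq N_l\) come from the list and \(u(s) \in A^0\) for a pair \((A,N_0)\).
There are finitely many such chains.
For each, let the innermost loop range over the compact set \(A^0\).
By induction on \(l\) the resulting loops have bounded energy and lie in a compact subset of \(N_l\), since \eqref{eq:contract} applies fixed smooth maps to loops which stay in a compact set.
We can therefore cut off each \(\rho^N\) once and for all without changing it on these loops.
By \eqref{eq:contract}, the class of \eqref{eq:chain} is then either the identity or
\[
\tilde\rho^{N_l}_{t'_l} \dotsm \tilde\rho^{N_0}_{t'_0}\big(pu(s)\big)
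\]
for some parameters \(t'_0, \dotsc, t'_l\).

Now use \(f \simeq u\beta \simeq e\beta \simeq \beta\), where the outer homotopies are standard.
This extends \(f\) over the disc with bounded energy.
Writing \(g = pf(s)\) and \(g' = pf(s')\), the classes which occur are \(g\), \(g'\), and
\[
\tilde\rho^{N_l}_{t'_l} \dotsm \tilde\rho^{N_0}_{t'_0}\big(g g'^{-1}\big)\, g'.
\]
These are finitely many operations, and each is idempotent.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:top}]
Let \(g \colon D^j \to G\) be continuous and let \(\gamma \colon \partial D^j \to X\) be a continuous lift of its restriction.
It is enough to find a homotopy, relative to the boundary, from \(g\) to a map which has a lift extending \(\gamma\).

By lemma~\ref{lem:seq}, choose \(E_0\) so that \(\Lambda_{E_0}\) contains the values of \(\gamma\) and a representative in \(X\) of every \(g(s)\).
For \(0 \le i \le j\), apply lemma~\ref{lem:fill} to \(i\) and \(E_i\) to obtain \(E_{i+1}\), \(\epsilon_i\), and a finite set of operations.
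Let \(W_0\) consist of the identity operation.
Let \(W_{i+1}\) consist of \(W_i\) and all operations obtained by substituting members of \(W_i\), in separate variables, into those just found.
Each \(W_i\) is a finite set of idempotent operations.

The map \(g\) is uniformly continuous for \(d\), and so are these operations on the relevant compact sets.
Hence there is a \(\mu > 0\) with the following property.
If \(B \subseteq D^j\) has diameter less than \(\mu\), then for each \(i \le j\) the set of all values
\begin{equation}
\label{eq:word}
w\big(g(s_1),\dotsc,g(s_m);t\big), \qquad w \in W_i,\quad s_1,\dotsc,s_m \in B,
\end{equation}
has diameter less than \(\epsilon_i\).

Triangulate \(D^j \times (0,1]\) by simplices whose diameters are less than \(\mu\) and tend to zero towards \(D^j \times \{0\}\).
Define \(F(s,r) = \gamma(s)\) on the subcomplex \(\partial D^j \times (0,1]\).
At any other vertex \((s,r)\), let \(F\) be a representative of \(g(s)\) in \(X \cap \Lambda_{E_0}\).
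We extend \(F\) over the skeleta so that on an \(i\)-simplex it has energy at most \(E_i\) and classes of the form \eqref{eq:word}, with \(B\) the projection of that simplex to \(D^j\).
The choice of \(\mu\) allows us to apply lemma~\ref{lem:fill} at every step.
This gives a continuous map \(F \colon D^j \times (0,1] \to X\).

We claim that \(pF\) extends continuously by \(g\) at \(r = 0\).
Take a sequence of points of \(D^j \times (0,1]\) tending to \((s,0)\).
The values of \(pF\) have the form \eqref{eq:word} with \(w \in W_{j+1}\), and all the points \(s_a\) tend to \(s\).
Passing to a subsequence, we may suppose that \(w\) is fixed and that its parameters \(t\) converge.
By lemma~\ref{lem:seq} we may also suppose that, for each of the finitely many indices \(a\), the sequence \(g(s_a)\) lifts to a convergent sequence in \(X\).
Applying the formula for \(w\) to these lifts gives a convergent sequence in \(X\).
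Its limit has class \(w(g(s),\dotsc,g(s);t) = g(s)\).

Thus every subsequence of the values of \(pF\) has a further subsequence converging to \(g(s)\) in \(G\), which proves the claim.
The extension is the required homotopy, and \(F(\cdot,1)\) is the required lift.
Each \(X\) is weakly equivalent to the space of continuous loops by the usual approximation argument, which gives the homotopy groups of \(G\).
The remaining statements were proved in section~\ref{sec:prelim} and at the start of this section.
\end{proof}

\section{Higher Loops}
\label{sec:higher}

Let \(k \ge 2\).
Since \(k\)-loops and their homotopies lift to the universal cover, \(\G_k M = \G_k \tilde M\).
We may therefore assume that \(M\) is a simply connected open subset of \(\R^n\).
In this section a \emph{thin} homotopy is one of rank at most \(k\).

\subsection{Cycles}

For an open set \(N\), let \(C_i(N)\) be the free abelian group on the smooth cubes \(I^i \to N\), modulo those which are independent of some coordinate.
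This complex computes the integral homology of \(N\).
Its plots are the maps which are locally finite signed sums of smooth families of cubes.
Let \(Z_i(N)\) and \(B_i(N)\) be the subspaces of cycles and of boundaries.

\begin{lemma}
\label{lem:cycles}
Let \(i \ge 1\).
Near any parameter \(s_0\), a plot \(z_s\) of \(Z_i(N)\) can be written as \(z_{s_0} + \partial b_s\) for a plot \(b_s\) of \(C_{i+1}(N)\).
The identity component of \(Z_i(N)\) is \(B_i(N)\), and \(\pi_j Z_i(N) \cong H_{i+j}(N)\) for all \(j \ge 0\).
\end{lemma}

\begin{proof}
Write \(z_s = \sum \pm c_{a,s}\), and let \(b_s\) be the corresponding sum of the straight prisms from \(c_{a,s_0}\) to \(c_{a,s}\).
For \(s\) near \(s_0\), any two faces which coincide at \(s\) coincide at \(s_0\), and any face which is independent of a coordinate at \(s\) is so at \(s_0\).
The cancellation of faces in \(\partial z_s = 0\) therefore carries over to the sides of the prisms.
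Hence \(\partial b_s = z_s - z_{s_0}\).

It follows that the homology class is locally constant along plots, and that plots lift locally along \(\partial \colon C_{i+1}(N) \to B_i(N)\).
The group \(C_{i+1}(N)\) is smoothly contracted by replacing each cube \(c\) with \(c(tx_1,x_2,\dotsc)\).
So \(B_i(N)\) is connected and \(\pi_0 Z_i(N) = H_i(N)\).
The long exact sequence gives \(\pi_j Z_i(N) \cong \pi_{j-1} Z_{i+1}(N)\) for \(j \ge 1\), and we iterate.
\end{proof}

The \emph{current} of a \(k\)-cycle is the functional given by integrating \(k\)-forms over it.
A \(k\)-loop restricts to a \(k\)-cycle on \(I^k\), and by Stokes' theorem its current depends only on its class in \(\G_k M\).
If \(N\) is a \(k\)-neighbourhood then \(H_k(N)\) is torsion free, so a \(k\)-cycle in \(N\) with zero current is a boundary in \(N\).

\begin{lemma}
\label{lem:kerone}
The group \(K' \subseteq Z_k(M)\) of cycles with zero current is weakly contractible.
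\end{lemma}

\begin{proof}
Let \(K'_N \subseteq Z_k(N)\) be the cycles with zero current.
The first condition of proposition~\ref{prop:carrier} is clear.
Let \(N\) be a \(k\)-neighbourhood.
Then \(K'_N \subseteq B_k(N)\), and \(\rho_t\) preserves \(K'_N\).
Since \(\rho_1\) has rank at most \(k\), it maps all of \(B_k(N)\) into \(K'_N\).
So the identity of \(K'_N\) is homotopic to a map which factors through \(B_k(N)\).
That group is weakly contractible by lemma~\ref{lem:cycles}, as \(H_{k+j}(N) = 0\) for \(j \ge 1\).
\end{proof}

\begin{lemma}
\label{lem:kertwo}
Let \(K'' \subseteq \G_k M\) be the group of classes with zero current.
Then \(\pi_j K'' = 0\) for \(j \ge 1\).
\end{lemma}

\begin{proof}
Let \(u\) be a \(k\)-loop with zero current and \(N\) a \(k\)-neighbourhood containing it.
Let \(\theta(u,N) \in \G_k M\) be the class of \(\rho^N_1 u\).

We first show that this class contains a \(k\)-loop \(v\) of rank less than \(k\).
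The map \(\rho_1^N u\) is null-homologous in the complex \(Y\) of \(N\).
Attach finitely many two-cells to the component of \(0\) in \(Y\) to obtain a simply connected complex \(Y'\).
In \(Y'\) our map is homotopic to a map into the \((k-1)\)-skeleton.
For \(k = 2\) this is the Hurewicz theorem, and for \(k \ge 3\) it is the relative Hurewicz theorem for \(Y'\) and that skeleton.
As \(M\) is simply connected, the inclusion extends to a map \(Y' \to M\).
We may take this to be a cellular map into a finer grid complex in \(M\).
Lemma~\ref{lem:smoothing} now provides \(v\) and a thin homotopy to it.

If \(\phi_t\) is a smooth homotopy of \(M\) fixing \(0\), then \(\phi_t v\) is a thin homotopy.
So if \(\phi_0\) is the identity then \(\phi_1\) fixes the class \(\theta(u,N)\).

Suppose that \(N' \subseteq N\) is another \(k\)-neighbourhood containing \(u\).
The maps \(u\) and \(\rho_1^{N'} u\) are smoothly homotopic in \(N\), so \(\theta(u,N)\) is the class of \(\rho_1^N \rho_1^{N'} u\).
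Cutting off \(\rho^N\) and using the previous paragraph, we see that this is \(\theta(u,N')\).
By lemma~\ref{lem:exist}, \(\theta(u,N)\) is therefore independent of \(N\).
It depends only on the class of \(u\), since two representatives lie in a common \(k\)-neighbourhood.
It is locally constant along plots, since nearby \(k\)-loops lie in the same \(N\) and are smoothly homotopic there.

Thus \(\theta^{-1}(0)\) is a union of components of \(K''\), and it contains the identity.
Let \(K_N\) be the set of classes in \(\G_k M\) of those \(k\)-loops in \(N\) which have zero current and \(\theta = 0\).
Its plots are the maps locally represented by smooth families of such \(k\)-loops.
If \(N\) is a \(k\)-neighbourhood then \(\rho_t\) acts on \(K_N\) and contracts it to the identity element.
By proposition~\ref{prop:carrier}, \(K_M = \theta^{-1}(0)\) is weakly contractible.
\end{proof}

\subsection{The Comparison}

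\begin{proof}[Proof of theorem~\ref{th:higher}]
Let \(\Ha \subseteq \G_k M \times Z_k(M)\) be the subgroup of pairs with the same current.
A \(k\)-loop determines such a pair, smoothly.
Hence plots lift locally along \(\Ha \to \G_k M\), whose kernel is \(K'\).
By lemma~\ref{lem:kerone} this map induces isomorphisms on all homotopy groups.

Now consider \(\Ha \to Z_k(M)\), whose kernel is \(K''\).
Given a \((k+1)\)-cube, parametrise its boundary by a fixed smooth map of degree one and join it to \(0\) by a path.
This is a \(k\)-loop with the same current as the boundary of the cube.
For a smooth family of cubes the construction can locally be made smoothly.
By the first statement of lemma~\ref{lem:cycles}, the image of \(\Ha\) is therefore a union of components of \(Z_k(M)\), and plots of the image lift locally.
The long exact sequence and lemma~\ref{lem:kertwo} show that
\[
\pi_j \G_k M \cong \pi_j \Ha \longrightarrow \pi_j Z_k(M) \cong H_{k+j}(M)
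\]
is an isomorphism for \(j \ge 2\) and is injective for \(j = 1\).

Any smooth path in \(\G_k M\) can be divided into arcs which lift to paths of \(k\)-loops.
Make it stationary near the points of division.
Consecutive lifts can then be joined by thin homotopies, which are constant paths in \(\G_k M\).
It follows that \(\pi_0 \G_k M = \pi_k M\) and that \(\pi_{k+1} M \to \pi_1 \G_k M\) is surjective.

It remains to identify the composite \(\pi_{k+1} M \to H_{k+1}(M)\).
Let \(u_s\), \(s \in I\), be a loop of \(k\)-loops which starts and ends at the constant one.
The cubes \((t,x) \mapsto u_{ts}(x)\) form a path in \(C_{k+1}(M)\) which starts at zero and has boundary \(u_s\).
Its end point is the \((k+1)\)-cycle swept out by the \(u_s\).
By the proof of lemma~\ref{lem:cycles}, the composite is thus the Hurewicz homomorphism, up to sign.
\end{proof}

\begin{thebibliography}{Whi50}

\bibitem[Alm62]{al}
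F.~J. Almgren.
The homotopy groups of the integral cycle groups.
{\em Topology}, 1:257--299, 1962.

\bibitem[Bar91]{ba}
J.~W. Barrett.
Holonomy and path structures in general relativity and Yang--Mills theory.
{\em Internat. J. Theoret. Phys.}, 30:1171--1215, 1991.

\bibitem[BL25]{bl}
F.~Bischoff and D.~Lee.
Thin homotopy and the signature of piecewise linear surfaces, arXiv:2506.16657.

\bibitem[Che58]{ch}
K.-T. Chen.
Integration of paths---a faithful representation of paths by noncommutative formal power series.
{\em Trans. Amer. Math. Soc.}, 89:395--407, 1958.

\bibitem[CP94]{cp}
A.~Caetano and R.~F. Picken.
An axiomatic definition of holonomy.
{\em Internat. J. Math.}, 5:835--848, 1994.

\bibitem[CP98]{cp2}
A.~Caetano and R.~F. Picken.
On a family of topological invariants similar to homotopy groups.
{\em Rend. Istit. Mat. Univ. Trieste}, 30:81--90, 1998.

\bibitem[CT24]{ct}
T.~Cass and W.~F. Turner.
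Topologies on unparameterised path space.
{\em J. Funct. Anal.}, 286, 2024.

\bibitem[CW14]{cw}
J.~D. Christensen and E.~Wu.
The homotopy theory of diffeological spaces.
{\em New York J. Math.}, 20:1269--1303, 2014.

\bibitem[DT58]{dt}
A.~Dold and R.~Thom.
Quasifaserungen und unendliche symmetrische Produkte.
{\em Ann. of Math. (2)}, 67:239--281, 1958.

\bibitem[FF60]{ff}
H.~Federer and W.~H. Fleming.
Normal and integral currents.
{\em Ann. of Math. (2)}, 72:458--520, 1960.

\bibitem[Gaj97]{ga}
P.~Gajer.
Geometry of Deligne cohomology.
{\em Invent. Math.}, 127:155--207, 1997.

\bibitem[HL10]{hl}
B.~Hambly and T.~Lyons.
Uniqueness for the signature of a path of bounded variation and the reduced path group.
{\em Ann. of Math. (2)}, 171:109--167, 2010.

\bibitem[IZ13]{iz}
P.~Iglesias-Zemmour.
{\em Diffeology}.
American Mathematical Society, Providence, RI, 2013.

\bibitem[Kap15]{ka}
M.~Kapranov.
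Membranes and higher groupoids, arXiv:1502.06166.

\bibitem[KM97]{km}
A.~Kriegl and P.~W. Michor.
{\em The convenient setting of global analysis}.
American Mathematical Society, Providence, RI, 1997.

\bibitem[Kob54]{ko}
S.~Kobayashi.
La connexion des vari\'et\'es fibr\'ees.
{\em C. R. Acad. Sci. Paris}, 238:318--319, 443--444, 1954.

\bibitem[Lac77]{la}
R.~C. Lacher.
Cell-like mappings and their generalizations.
{\em Bull. Amer. Math. Soc.}, 83:495--552, 1977.

\bibitem[Man26]{ma}
D.~Mann.
A diffeological construction of Singer's universal connection, arXiv:2605.07730.

\bibitem[Men21]{me}
C.~Meneses.
Thin homotopy and the holonomy approach to gauge theories.
{\em Contemp. Math.}, 775, 2021.

\bibitem[Mil56]{mi}
J.~Milnor.
Construction of universal bundles, I.
{\em Ann. of Math. (2)}, 63:272--284, 1956.

\bibitem[Sma57]{sm}
S.~Smale.
A Vietoris mapping theorem for homotopy.
{\em Proc. Amer. Math. Soc.}, 8:604--610, 1957.

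\bibitem[Sta08]{st}
A.~Stacey.
The smooth structure of the space of piecewise-smooth loops, arXiv:0803.0611.

\bibitem[SW09]{sw}
U.~Schreiber and K.~Waldorf.
Parallel transport and functors.
{\em J. Homotopy Relat. Struct.}, 4:187--244, 2009.

\bibitem[Tla16]{tl}
T.~Tlas.
On the holonomic equivalence of two curves.
{\em Internat. J. Math.}, 27, 2016. arXiv:1311.6611.

\bibitem[Whi50]{wh}
J.~H.~C. Whitehead.
A certain exact sequence.
{\em Ann. of Math. (2)}, 52:51--110, 1950.

\end{thebibliography}

\end{document}
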